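\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The sharp constants in Calabi's estimates in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constants, $4\pi/(3\sqrt3)$ and $\pi/2$, in Calabi's two
third derivative estimates for the equation $\det D^2u=1$ in the plane. We
also find the optimal third derivative bound on every bounded convex planar
domain.
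\end{abstract}
\maketitle

\section{Introduction}

Let $U\neq\R^2$ be a domain in the plane. By a \emph{solution} on $U$ we mean
a smooth function $u$ with positive definite Hessian such that
\[
\det D^2u=1 .
\]
The Hessian $g=D^2u$ is a Riemannian metric on $U$. Its scalar curvature is
\[
R=\tfrac14\, g^{ij}g^{kl}g^{mn}u_{ikm}u_{jln}
\]
\cite{C}, so that $\sqrt R$ is an affinely invariant norm of the third
derivative of $u$. There are two invariant ways to measure how far a point $p$
is from the boundary. The \emph{affine distance} $\delta(p)$ is the distance
from $p$ to $\partial U$ in the constant metric $g_p$. The \emph{geodesic
distance} $\gamma(p)$ is the supremum of the radii of the compact closed balls
of $(U,g)$ centered at $p$. We prove that every solution satisfies
\begin{equation}
\label{affine}
\sqrt{R}\;<\;\frac{4\pi}{3\sqrt3}\cdot\frac1{\delta}
\end{equation}
and
\begin{equation}
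\label{geodesic}
\sqrt{R}\;\le\;\frac{\pi}{2}\cdot\frac1{\gamma},
\end{equation}
and that \emph{neither constant can be lowered}.

Estimates of this form are local versions of the theorem of J\"orgens \cite{J}
that entire solutions are quadratic. Both appear in Calabi's paper \cite{C} of
1958, and their best constants have remained open. Calabi noted that Nitsche's
proof \cite{N} of J\"orgens' theorem gives $\sqrt R\le 4/\delta$. Recently
Santiago Arellano \cite{S} replaced $4$ by $3$ and showed that the best
constant is at least $1$. The constant in (\ref{affine}) is $2.418\ldots$\,.
The second estimate is usually written as $\sqrt K\le c/\gamma$, where $K=R/2$
is the Gauss curvature. Calabi obtained $c\le1.52$ and asked for an
improvement, and the bounds $1.11\le c\le1.16$ are proved in \cite{S}. By
(\ref{geodesic}) the best value is $c=\pi/\sqrt8=1.1107\ldots$\,.

We obtain (\ref{affine}) as the special case of the disc in a result about all
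bounded convex domains. Given such a domain, a point in it and the value of the
Hessian at that point, we determine how large the third derivative can be in
each direction (Theorem~\ref{thm-convex}). The extremals are explicit solutions
on inscribed triangles. The idea of comparing with a solution on a polygon and
counting nodal domains is due to Finn and Osserman \cite{FO}, who applied it to
minimal graphs over a disc and Scherk's surface; see \cite{KM} for its later
development. Inscribed polygons also arise in the theory of planar harmonic
maps \cite{HS}. For the disc, the upper bound in (\ref{affine}) can
alternatively be derived from a theorem of Hall \cite{Hal} on such maps, as we
explain in Remark~\ref{rem-hall}.

The extremal for (\ref{geodesic}) is a different solution, defined inside a
deltoid, and it is essentially unique. The proof rests on a Schwarz lemma for
geodesic discs in the tradition of Ahlfors \cite{A} and Osserman \cite{O}. The
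new point is that no pointwise comparison with the curvature of the extremal is
available. We replace it by an integral comparison along one geodesic. The same
lemma gives the sharp curvature estimate for maximal surfaces in Minkowski
$3$-space.

\section{The Lobachevsky potential: solutions on triangles}

We identify $\R^2$ with $\C$. A solution is \emph{normalized} if $0$ lies in
its domain and $D^2u(0)=I$. A unimodular affine change of variables normalizes
a solution at any given point, and it does not affect $R$, $\delta$ or
$\gamma$. If $u$ is normalized, then differentiating the equation shows that
the cubic form $D^3u(0)$ is harmonic. Hence there is a complex number $c(u)$
with
\begin{equation}
\label{def-c}
D^3u(0)(z,z,z)=\re\big(c(u)z^3\big),\qquad \sqrt{R(0)}=|c(u)| .
\end{equation}
For $a\in\C^\times$ the function $u^a(z)=|a|^{-2}u(az)$ is a normalized
solution on $a^{-1}U$, and
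\begin{equation}
\label{scaling}
c(u^a)=a^3|a|^{-2}\,c(u).
\end{equation}

Let $T$ be an open triangle with vertices $v_1,v_2,v_3$ in counterclockwise
order, angles $A_1,A_2,A_3$ and area $|T|$. Indices are taken modulo $3$. Write
\[
v_j=o+r_T\zeta_j,\qquad |\zeta_j|=1,
\]
where $o$ and $r_T$ are the center and the radius of the circumscribed circle.
The barycentric coordinates $(\ell_1,\ell_2,\ell_3)$ embed the plane affinely
in $\R^3$. We pull back by this embedding a sum of functions of one variable:
\begin{equation}
\label{def-uT}
u_T=-\frac{2|T|}{\pi^2}\sum_{j=1}^3\Lambda(\pi\ell_j),\qquad
\Lambda(\theta)=-\int_0^\theta\log(2\sin t)\,dt .
\end{equation}
Up to normalization $u_T$ is the surface tension of lozenge tilings
\cite{CKP}, and the first part of the next lemma is known \cite{KOS}.

\begin{lemma}
\label{lem-triangle}
Let $u_T$ be defined by (\ref{def-uT}).
\begin{enumerate}
\item The function $u_T$ is a solution on $T$. It is continuous on $\overline T$
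and vanishes on $\partial T$. Its Hessian is unbounded near every interior
point of a side.
\item At the point $p_T=\frac1\pi\sum A_jv_j$ we have $D^2u_T=I$ and
$D^3u_T(z,z,z)=\re(c_Tz^3)$, where
\begin{equation}
\label{def-cT}
c_T=-\frac{\pi\, r_T}{|T|\,\zeta_1\zeta_2\zeta_3}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Lambda''=-\cot$,
\begin{equation}
\label{hessian}
D^2u_T=2|T|\sum_j\cot(\pi\ell_j)\,d\ell_j^{\,2}.
\end{equation}
For $i\ne j$ we have $d\ell_i\wedge d\ell_j=\pm(2|T|)^{-1}dx\wedge dy$.
Therefore
\[
\det D^2u_T=\sum_{i<j}\cot(\pi\ell_i)\cot(\pi\ell_j)=1,
\]
because the three angles $\pi\ell_j$ add up to $\pi$. The Hessian is positive
definite at the centroid, hence on all of $T$. Near an interior point of a side
exactly one term of (\ref{hessian}) is unbounded. The boundary values vanish
since $\Lambda(0)=0$ and $\Lambda(\pi-\theta)=-\Lambda(\theta)$. This gives (1).

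Let $e_j=v_{j+2}-v_{j+1}$ and let $h_j$ be the altitude from $v_j$. At $p_T$ we
have $\pi\ell_j=A_j$, so
\[
D^2u_T(e_j,e_j)=|e_j|\,h_j\,(\cot A_{j+1}+\cot A_{j+2})=|e_j|^2 .
\]
A quadratic form on the plane is determined by its values on $e_1,e_2,e_3$.
Hence $D^2u_T(p_T)=I$.

Next, $d\ell_j(z)=\im(\bar e_jz)/(2|T|)$ and $\sin A_j=|e_j|/(2r_T)$.
Differentiating (\ref{hessian}) we get, at $p_T$,
\[
D^3u_T(z,z,z)=-2\pi|T|\sum_j\frac{d\ell_j(z)^3}{\sin^2A_j}
=-\frac{\pi r_T^2}{|T|^2}\sum_j\frac{(\im\bar e_jz)^3}{|e_j|^2}.
\]
Since $4(\im w)^3=3|w|^2\im w-\im w^3$ and $\sum e_j=0$, this equals
\[
\frac{\pi r_T^2}{4|T|^2}\,\im\Big(z^3\sum_j\frac{\bar e_j^{\,2}}{e_j}\Big).
\]
Finally $\bar e_j/e_j=-\zeta_j/(\zeta_1\zeta_2\zeta_3)$ and
$r_T\sum\bar e_j\zeta_j=\sum\bar e_jv_j=4i|T|$. Thus
\[
\sum_j\frac{\bar e_j^{\,2}}{e_j}=-\frac{4i|T|}{r_T\,\zeta_1\zeta_2\zeta_3},
\]
and (2) follows.
\end{proof}

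We call $T$ \emph{balanced} if $\sum A_jv_j=0$. In that case $0\in T$, the
solution $u_T$ is normalized, and $c(u_T)=c_T\neq0$.

\section{Nodal domains, Dirichlet problems and inscribed triangles}

We need three standard facts about convex functions $v$ on a bounded convex open
set $\Omega\subset\R^2$ and their Monge--Amp\`ere measures $\mu_v$. For (a) and
(c) see \cite[Chapters 2 and 3]{F}, and for (b) see \cite{Har}.
\begin{enumerate}
\item[(a)] If $v,w\in C(\overline\Omega)$ are convex, $\mu_v\ge\mu_w$ in
$\Omega$ and $v\le w$ on $\partial\Omega$, then $v\le w$ in $\Omega$.
\item[(b)] If $\phi\in C(\overline\Omega)$ is convex, there is a convex
$v\in C(\overline\Omega)$ such that $v=\phi$ on $\partial\Omega$ and $\mu_v$ is
Lebesgue measure.
\item[(c)] If $\mu_v$ is Lebesgue measure, then $v$ is smooth, and so is a
solution in our sense. A locally uniformly convergent sequence of solutions
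converges locally with all derivatives.
\end{enumerate}
Moreover solutions are real analytic, since the equation is elliptic and
analytic.

\begin{lemma}
\label{lem-nodal}
Let $T$ be a balanced triangle and let $u:\overline T\to(-\infty,+\infty]$ be
continuous and convex. Suppose that $u$ is a normalized solution on $T$ with
$c(u)=c_T$. Then $u-u_T$ is affine on $T$.
\end{lemma}

\begin{proof}
Subtract an affine function from $u$ so that $w=u-u_T$ is $O(|z|^4)$ at $0$,
and suppose that $w\not\equiv0$. Subtracting the two equations gives
\[
a^{ij}w_{ij}=0\quad\text{in }T,
\]
where $(a^{ij})$ is the cofactor matrix of $D^2u+D^2u_T$. This matrix is
positive definite. By the strong maximum principle and analyticity, $w$ has no
local maximum or minimum in $T$.

Since $(a^{ij})=2I$ at $0$, the lowest order term in the Taylor series of $w$
is a harmonic polynomial of some degree $d\ge4$. Hence there are $2d$ short
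radial segments issuing from $0$, with the point $0$ itself removed, on which
$w$ is alternately positive and negative.

We claim that every component $N$ of the relatively open set
$\{w>0\}\subset\overline T$ contains a vertex. The maximum of $w$ over
$\overline N$ is attained at a point $x\in N$, and $x$ cannot lie in $T$. So $x$
lies on a side. On that side $w=u$ is convex. Therefore $w\ge w(x)$ on one of
the two segments which join $x$ to the ends of the side, and the claim follows.

There are three vertices and at least four positive segments. So two of these
segments, $I$ and $I'$, lie in the same component $N$. Join them by a simple
polygonal arc in $N$ which meets $I\cup I'$ only at its endpoints. Together with
$0$ and the initial parts of $I$ and $I'$, the arc forms a simple closed polygon
on which $w\ge0$. The interior $G$ of the polygon lies in $T$, so $w\ge0$ in
$G$. Near $0$ the set $G$ is one of the two sectors bounded by $I$ and $I'$. But
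each of these sectors contains a negative segment. This is a contradiction.
\end{proof}

From now on $\Omega$ is a bounded convex open set containing $0$. A triangle is
\emph{inscribed} in $\Omega$ if its vertices lie on $\partial\Omega$. In the
next lemma we let boundary values tend to infinity, as Jenkins and Serrin
\cite{JS} do for minimal graphs.

\begin{lemma}
\label{lem-approx}
Let $T$ be a balanced triangle inscribed in $\Omega$. There are solutions $u_k$
on $\Omega$ which converge to $u_T$ with all derivatives on compact subsets
of $T$.
\end{lemma}

\begin{proof}
The function $\phi=\dist(\cdot,T)$ is convex. By (b) and (c) there is a solution
$u_k\in C(\overline\Omega)$ with boundary values $k\phi$. It vanishes at the
vertices of $T$, so $u_k\le0$ on $\overline T$. By (a), $u_k\le u_T$ on $T$.

Choose a constant $M$ such that $q=\frac12|z|^2-M$ is negative on
$\overline\Omega$. The Monge--Amp\`ere measure of $q+k\phi$ is at least
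Lebesgue measure, so $u_k\ge q+k\phi$ by (a). Fix $t>1$. Then $\phi$ has a
positive lower bound on $\partial(tT)$. Hence for large $k$ we have
$u_k\ge0\ge u_{tT}$ on the whole boundary of $\Omega\cap tT$. Applying (a) once
more,
\[
t^2u_T(z/t)=u_{tT}(z)\le u_k(z)\le u_T(z)\qquad (z\in T)
\]
for all large $k$. As $t>1$ is arbitrary, $u_k\to u_T$ uniformly on $T$. Now
apply (c).
\end{proof}

\begin{lemma}
\label{lem-inscribed}
For every $\theta\in\R$ there is a balanced triangle $T$ inscribed in $\Omega$
with $\arg c_T=\theta$ modulo $2\pi$.
\end{lemma}

\begin{proof}
Let $\|z\|=\inf\{s>0\mid z\in s\Omega\}$. Choose $\kappa\ge1$ with
$\kappa^{-1}|z|\le\|z\|\le\kappa|z|$, and then $\varepsilon>0$ with
$3\varepsilon\kappa^2<1$. Consider the simplex
\[
\Sigma=\{(A_1,A_2,A_3)\mid A_j\ge\varepsilon,\ A_1+A_2+A_3=\pi\}.
\]
To each point of $\Sigma$ assign, continuously, a balanced triangle with these
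angles and with $2r_T=1$. By (\ref{def-cT}), rotating a triangle about $0$
through an angle $\psi$ multiplies $c_T$ by $e^{-3i\psi}$. Since $\Sigma$ is
simply connected, we may therefore assume that $\arg c_T=\theta$ for all
triangles of the family.

Let $F_j\subset\Sigma$ be the set where $\|v_j\|=\min_i\|v_i\|$. These sets are
closed and cover $\Sigma$. We check that $F_j$ misses the face
$A_j=\varepsilon$. On this face let $A_k\le A_l$ be the other two angles, so
that $A_k\le\pi/2$ and $A_l\ge\pi/3$. We have $|v_l-v_j|=\sin A_k$ and
$|v_l-v_k|=\sin\varepsilon$. Since the triangle is balanced,
\begin{align*}
-\pi v_j&=A_k(v_k-v_j)+A_l(v_l-v_j),\\
-\pi v_l&=\varepsilon(v_j-v_l)+A_k(v_k-v_l).
\end{align*}
The two terms in the first line make an acute angle, so
$|v_j|\ge\frac13\sin A_k$. The second line and $A_k\le\frac\pi2\sin A_k$ give
$|v_l|\le\varepsilon\sin A_k$. Hence
$\|v_l\|\le3\varepsilon\kappa^2\|v_j\|<\|v_j\|$, as required.

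By the Knaster--Kuratowski--Mazurkiewicz lemma the three sets $F_j$ have a
common point. The corresponding triangle has $\|v_1\|=\|v_2\|=\|v_3\|$, so a
dilate of it is inscribed in $\Omega$.
\end{proof}

\section{From triangles to convex domains}

Let $\cC(\Omega)\subset\C$ be the set of the numbers $c(u)$, where $u$ runs
over the normalized solutions on $\Omega$. The three lemmas above determine how
far $\cC(\Omega)$ extends along each ray from the origin.

\begin{theorem}
\label{thm-convex}
Let $\Omega$ be a bounded convex open set containing $0$. Every ray from the
origin of $\C$ contains the number $c_T$ of some balanced triangle $T$
inscribed in $\Omega$. For any such triangle,
\[
t\,c_T\in\cC(\Omega)\ \text{ if }\ 0\le t<1,\qquad
t\,c_T\notin\cC(\Omega)\ \text{ if }\ t>1 .
\]
If $\Omega$ is strictly convex, then also $c_T\notin\cC(\Omega)$. In all cases
\[
\sup_u\sqrt{R(0)}=\sup_T\frac{\pi\,r_T}{|T|},
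\]
where $u$ runs over the normalized solutions on $\Omega$ and $T$ over the
balanced triangles inscribed in $\Omega$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lem-inscribed}.

The value $t=0$ is realized by $\frac12|z|^2$. Let $0<t<1$ and take $u_k$ from
Lemma~\ref{lem-approx}. The matrices $B_k=(D^2u_k(0))^{-1/2}$ are unimodular and
tend to $I$. So $\tilde u_k=u_k\circ B_k$ is a normalized solution on
$B_k^{-1}\Omega$, and $c(\tilde u_k)\to c_T\ne0$. By (\ref{scaling}) there are
complex numbers $a_k\to t$ with $c(\tilde u_k^{\,a_k})=t\,c_T$ for large $k$.
Since $t\overline\Omega$ is a compact subset of $\Omega$, we have
$B_k(a_k\Omega)\subset\Omega$ for large $k$. Then $\tilde u_k^{\,a_k}$ is
defined on all of $\Omega$, and $t\,c_T\in\cC(\Omega)$.

Suppose that $u$ is a normalized solution on $\Omega$ with $c(u)=t\,c_T$ and
$t>1$. Then $u^{1/t}$ is smooth and convex on $t\Omega\supset\overline T$, and
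$c(u^{1/t})=c_T$. By Lemma~\ref{lem-nodal} it has the same Hessian as $u_T$ on
$T$. This contradicts Lemma~\ref{lem-triangle}~(1).

Now suppose that $\Omega$ is strictly convex and that $c(u)=c_T$. All points of
$\overline T$ other than the vertices lie in $\Omega$. At a vertex $v$ define
$u(v)\in(-\infty,+\infty]$ to be the lower limit of $u(z)$ as $z\to v$ in
$\overline T$. The extended function is convex and lower semicontinuous on
$\overline T$. It is also upper semicontinuous at $v$, because
\[
u((1-s)v+sy)\le(1-s)u(v)+su(y)
\]
for $y$ on a fixed segment cutting off the vertex, and $u$ is bounded on that
segment. So Lemma~\ref{lem-nodal} applies to $u$ itself. Since $u$ is smooth
near the midpoints of the sides, we reach the same contradiction.

The last formula follows from (\ref{def-c}) and (\ref{def-cT}).
\end{proof}

\begin{remark}
An arbitrary point of $\Omega$ and an arbitrary value of the Hessian there are
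covered by Theorem~\ref{thm-convex} after a unimodular affine map. The value
$t=1$ can occur without strict convexity: take $\Omega=T$ and $u=u_T$.
\end{remark}

Estimate (\ref{affine}) is the case of the disc.

\begin{theorem}
\label{thm-affine}
Every solution on a domain $U\ne\R^2$ satisfies
\[
\delta\sqrt{R}<\frac{4\pi}{3\sqrt3}.
\]
Every nonnegative number below this constant is the value of $\delta\sqrt R$ at
the origin for some solution on the unit disc $\D$.
\end{theorem}

\begin{proof}
An equilateral triangle inscribed in $\D$ is balanced, with $r_T=1$ and
$|T|=3\sqrt3/4$. As the triangle rotates, $c_T$ runs over the circle of radius
$4\pi/(3\sqrt3)$. By Theorem~\ref{thm-convex}, $\cC(\D)$ is the open disc of
that radius. This proves the second statement. For the first, normalize $u$ at
the given point. Then $u^{\delta(0)}$ is defined on $\D$, and
$|c(u^{\delta(0)})|=\delta(0)\sqrt{R(0)}$.
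\end{proof}

\section{Curvature on geodesic discs}

Let $S$ be an oriented Riemannian surface with Gauss curvature $K$, and let
$\omega:S\to\D$ be holomorphic. We denote by
\[
k=\frac{2\,|d\omega(e)|}{1-|\omega|^2},\qquad e\text{ any unit vector},
\]
the factor by which $\omega$ stretches lengths when $\D$ carries the metric of
curvature $-1$. The geodesic distance $\gamma$ is defined on $S$ as in the
introduction. The following representation goes back to Lewy, J\"orgens
\cite{J} and Nitsche \cite{N}; see also \cite{S}.

\begin{lemma}
\label{lem-holo}
Let $u$ be a solution on $U$. Put $P=u_x+iu_y$, $\sigma=\frac12(z+P)$ and
$f=\frac12(\bar z-\bar P)$. Then $\sigma$ is a local conformal coordinate for
$g$, the function $f$ is holomorphic, and $\omega=df/d\sigma$ maps $U$ to $\D$.
Moreover
\[
g=(1-|\omega|^2)\,|d\sigma|^2,\qquad R=2K=k^2 ,
\]
and $\omega=0$ wherever $D^2u=I$.
\end{lemma}

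\begin{proof}
The map $\sigma$ is a local diffeomorphism since $I+D^2u$ is positive definite.
The function $P_z=\frac12(u_{xx}+u_{yy})$ is real, so
\[
4\,d\sigma\wedge df=\big(1-\det D^2u+P_z-\overline{P_z}\,\big)\,
dz\wedge d\bar z=0 .
\]
Thus $f$ is holomorphic in $\sigma$. From $z=\sigma+\bar f$ and
$P=\sigma-\bar f$ we get $g=\re(d\bar z\,dP)=|d\sigma|^2-|df|^2$. In particular
$|\omega|<1$. The Gauss curvature of this metric is
$2|d\omega/d\sigma|^2(1-|\omega|^2)^{-3}=k^2/2$. Where $D^2u=I$ we have $dP=dz$,
so $df=0$.
\end{proof}

\begin{remark}
\label{rem-hall}
Sharpening a lemma of Heinz which J\"orgens had used, Hall \cite{Hal} proved
that $|h_\zeta(0)|^2+|h_{\bar\zeta}(0)|^2\ge27/(4\pi^2)$ for every harmonic
homeomorphism $h$ of $\D$ onto itself with $h(0)=0$. Let $u$ be a normalized
solution near $\overline\D$, and let $\zeta\in\D$ be a uniformizing coordinate
for $(\D,g)$ centered at $0$. Hall's theorem applied to $z=\sigma+\bar f$ gives
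$|\sigma_\zeta(0)|\ge3\sqrt3/(2\pi)$, and the Schwarz lemma gives
$|\omega_\zeta(0)|\le1$. This is a second proof that
$\sqrt{R(0)}\le4\pi/(3\sqrt3)$.
\end{remark}

Now fix $0<\alpha\le2$ and assume that $S$ and $\omega$ satisfy
\begin{equation}
\label{hyp}
K\ge\frac\alpha2\,k^2 .
\end{equation}
By Lemma~\ref{lem-holo} this holds for solutions, with $\alpha=1$. We compare
$S$ with the model metric $(1-|\omega|^2)^\alpha|d\omega|^2$ on $\D$, whose
radius is
\[
b=\int_0^1(1-t^2)^{\alpha/2}\,dt .
\]
Define $\rho:[0,b)\to[0,1)$ by $\rho(0)=0$ and $\rho'=(1-\rho^2)^{-\alpha/2}$,
and set
\[
J=\rho\,(1-\rho^2)^{\alpha/2},\qquad
\hat k=(2\artanh\rho)'=2(1-\rho^2)^{-1-\alpha/2},
\]
\[
W=\hat kJ^2=2\rho^2(1-\rho^2)^{\alpha/2-1}.
\]
Then $J'=1-\alpha\rho^2/(1-\rho^2)$, and
\begin{equation}
\label{model}
(\log\rho)'=\frac1J,\qquad J''=-\frac\alpha2\,\hat k^2J,\qquad
W(0)=0,\qquad W'>0\ \text{ on }(0,b).
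\end{equation}
The last inequality is where $\alpha\le2$ is used.

\begin{lemma}
\label{lem-variation}
Let $C:[0,r]\to S$ be a unit speed geodesic with $0<r<b$, and let $E$ be a unit
normal field along it. Let $L(t)$ be the length of the curve
$s\mapsto\exp_{C(s)}\big(tJ(s)E(s)/J(r)\big)$, and put
\[
D(s)=2\artanh|\omega(C(s))|-2\artanh\rho(s).
\]
Then $L'(0)=0$ and
\[
L''(0)\le\frac{J'(r)}{J(r)}
-\frac{\alpha}{J(r)^2}\int_0^rW'(s)\,\big(D(r)-D(s)\big)\,ds .
\]
\end{lemma}

\begin{proof}
The variation is normal to $C$, so $L'(0)=0$. By the second variation formula,
(\ref{hyp}) and (\ref{model}),
\[
J(r)^2L''(0)=\int_0^r(J'^2-KJ^2)\,ds
\le J(r)J'(r)-\frac\alpha2\int_0^r(k^2-\hat k^2)J^2\,ds .
\]
Since $k^2-\hat k^2\ge2\hat k(k-\hat k)$ and $W(0)=0$,
\[
\frac12\int_0^r(k^2-\hat k^2)J^2\,ds\ \ge\ \int_0^r(k-\hat k)\,W\,ds
=\int_0^rW'(s)\Big(\int_s^r(k-\hat k)\Big)ds .
\]
The integral $\int_s^rk$ is the hyperbolic length of $\omega\circ C|_{[s,r]}$,
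and $2\artanh|\omega|$ is the hyperbolic distance from $\omega$ to $0$. By the
triangle inequality, $\int_s^r(k-\hat k)\ge D(r)-D(s)$. As $W'\ge0$, the lemma
follows.
\end{proof}

\begin{lemma}
\label{lem-schwarz}
Assume (\ref{hyp}). Let $p\in S$ be a point with $\omega(p)=0$ and
$\gamma(p)\ge b$, and let $d$ denote the distance from $p$.
\begin{enumerate}
\item We have $|\omega|\le\rho(d)$ on the ball $\{d<b\}$. In particular
$k(p)\le2$.
\item If $k(p)=2$, then near $p$ the metric of $S$ equals
$(1-|\omega|^2)^\alpha|d\omega|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\omega|>\rho(d)$ somewhere in the ball. Then for $\beta<1$ close
enough to $1$ the number
\[
m=\sup_{0<d<b}\frac{|\omega|}{\rho(d)^\beta}
\]
satisfies $m\beta>1$. The quotient tends to $0$ at $p$. It is bounded by
$\rho(d)^{-\beta}$, which tends to $1$ as $d\to b$. Since closed balls of radius
less than $b$ are compact, the supremum is attained at a point $q$, and there is
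a minimizing unit speed geodesic $C:[0,r]\to S$ from $p$ to $q$ with $0<r<b$.

Along $C$ we have $|\omega|\le m\rho^\beta<1$, with equality in the first
inequality at $s=r$. Hence $D\le H$ on $[0,r]$ and $D(r)=H(r)$, where
\[
H=2\artanh(m\rho^\beta)-2\artanh\rho .
\]
The function $H$ is strictly increasing, because
\[
\frac{m\beta\rho^{\beta-1}}{1-m^2\rho^{2\beta}}>\frac1{1-\rho^2}.
\]
So $D(s)<D(r)$ for $s<r$, and Lemma~\ref{lem-variation} gives
\begin{equation}
\label{strict}
L''(0)<J'(r)/J(r).
\end{equation}

Extend $C$ slightly beyond $q$. We have $d(C(s))\le s$ and
$d(\exp_q tE(r))\le L(t)$. Therefore the functions
\[
\log|\omega(C(s))|-\beta\log\rho(s)\quad\text{and}\quad
\log|\omega(\exp_q tE(r))|-\beta\log\rho(L(t))
\]
have local maxima at $s=r$ and at $t=0$ respectively. Add their second
derivatives. Since $\log|\omega|$ is harmonic near $q$, we get from
(\ref{model})
\[
0=\Delta\log|\omega|\,(q)\le\frac{\beta}{J(r)}
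\Big(L''(0)-\frac{J'(r)}{J(r)}\Big).
\]
This contradicts (\ref{strict}). So $|\omega|\le\rho(d)$, and $k(p)\le2$ because
$\rho'(0)=1$. This gives (1).

Now let $k(p)=2$. The function $\varphi=\log|\omega|-\log\rho(d)$ is smooth and
nonpositive on a small punctured ball about $p$, and it tends to $0$ at $p$.
Apply Lemma~\ref{lem-variation} to the radial geodesic ending at a point with
$d=r$. At that point $\Delta d\le L''(0)$, and $D\le0$ along the geodesic by
(1). Hence
\[
\Delta\varphi=\frac1{J(r)}\Big(\frac{J'(r)}{J(r)}-\Delta d\Big)
\ge\frac{\alpha\,W(r)D(r)}{J(r)^3}.
\]
Also $D(r)=2\artanh(\rho e^\varphi)-2\artanh\rho\ge2\rho\varphi/(1-\rho^2)$, and
$W\rho/J^3$ is bounded for small $r$. So $\Delta\varphi\ge M\varphi$ on the
punctured ball for some constant $M>0$.

Suppose that $\varphi\not\equiv0$ there. Then $\varphi<0$ by the strong maximum
principle. Since $\Delta|\omega|^2=4$ at $p$, the function $\chi=1+M|\omega|^2$
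satisfies $\Delta\chi\ge M\chi$ on a smaller closed ball $V$. Choose $\eta>0$
with $\varphi+\eta\chi\le0$ on $\partial V$. For $\varepsilon>0$ the function
\[
\psi=\varphi+\eta\chi+\varepsilon\log|\omega|
\]
satisfies $\Delta\psi\ge M\psi$ on $V\setminus\{p\}$, is negative on
$\partial V$, and tends to $-\infty$ at $p$. Hence $\psi\le0$. Letting
$\varepsilon\to0$ and then approaching $p$ we get $\eta\le0$, which is false.

Therefore $|\omega|=\rho(d)$ near $p$. Taking the length of the gradient gives
$|d\omega(e)|=(1-|\omega|^2)^{-\alpha/2}$ for unit vectors $e$, which is (2).
\end{proof}

Composing $\omega$ with an automorphism of $\D$ does not change $k$. Multiplying
the metric of $S$ by a constant changes neither (\ref{hyp}) nor $k\gamma$. So
Lemma~\ref{lem-schwarz} shows that
\begin{equation}
\label{general}
k\le 2b/\gamma
\end{equation}
at every point of any surface satisfying (\ref{hyp}). If $\gamma=\infty$ this
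means that $k=0$.

\begin{example}
\label{ex-deltoid}
Take $f=\frac12\sigma^2$ on $\D$ in the formulas of Lemma~\ref{lem-holo}, so that
\[
z=\sigma+\tfrac12\bar\sigma^2,\qquad P=\sigma-\tfrac12\bar\sigma^2 .
\]
Since $|f'|<1$ and $\D$ is convex, the map $\sigma\mapsto z$ is injective. Its
image is the interior of a deltoid. The function
\[
u_\ast=\tfrac12|\sigma|^2+\tfrac16\re\sigma^3-\tfrac18|\sigma|^4
\]
satisfies $du_\ast=\re(\bar P\,dz)$, so its gradient as a function of $z$ is
$P$. Both $z$ and $P$ have Jacobian $1-|\sigma|^2$ with respect to $\sigma$, and
$\re(d\bar z\,dP)=(1-|\sigma|^2)|d\sigma|^2$. Hence $u_\ast$ is a solution. At
the origin $\sqrt R=2$ and $\gamma=\int_0^1\sqrt{1-t^2}\,dt=\pi/4$, in agreement
with the numerical lower bound of \cite{S}.
\end{example}

We can now prove (\ref{geodesic}).

\begin{theorem}
\label{thm-geodesic}
Every solution satisfies
\[
\sqrt R\le\frac{\pi}{2\gamma}.
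\]
Equality holds for $u_\ast$ at the origin. If equality holds for a solution $u$
at a point $p$ with $R(p)>0$, then the germ of $u$ at $p$ is that of $u_\ast$ at
the origin, up to a unimodular affine map, a rescaling $u\mapsto u^a$ and the
addition of an affine function.
\end{theorem}

\begin{proof}
For $\alpha=1$ we have $b=\pi/4$. So the inequality follows from
Lemma~\ref{lem-holo} and (\ref{general}), and Example~\ref{ex-deltoid} attains
it.

In the case of equality we may assume that $p=0$, that $u$ is normalized with
$u(0)=0$ and $Du(0)=0$, and that $\gamma(0)=\pi/4$. Then $\sigma$, $f$ and
$\omega$ vanish at $0$, and $k(0)=2$. Comparing Lemma~\ref{lem-schwarz}~(2) with
Lemma~\ref{lem-holo} gives $|d\omega/d\sigma|=1$ near $0$. Hence
$f=\frac12e^{i\theta}\sigma^2$ for some constant $\theta$. A rotation of the
plane makes $\theta=0$, and then $u=u_\ast$ near $0$.
\end{proof}

\subsection{Maximal surfaces}

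The endpoint $\alpha=2$ also has a geometric meaning. Let $S$ be a spacelike
surface with zero mean curvature in Minkowski space $\R^{2,1}$. Its Gauss map
takes values in the hyperbolic plane and is holomorphic for a suitable
orientation. The principal curvatures are $\pm k$, and the Gauss equation reads
$K=k^2$. So (\ref{hyp}) holds with $\alpha=2$, for which $b=2/3$. Local
curvature estimates for such surfaces were given by Estudillo and Romero
\cite{ER} and by Al\'{\i}as and Palmer \cite{AP}. The bound (\ref{general}) is
attained at the origin by Enneper's maximal surface
\[
\sigma\mapsto\re\big(\sigma+\tfrac13\sigma^3,\ i(\sigma-\tfrac13\sigma^3),\
\sigma^2\big),\qquad\sigma\in\D,
\]
whose metric $(1-|\sigma|^2)^2|d\sigma|^2$ has $K(0)=4$ and $\gamma(0)=2/3$.
This establishes:

\begin{theorem}
The Gauss curvature of a maximal surface in $\R^{2,1}$ satisfies
\[
K\le\frac{16}{9\,\gamma^2},
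\]
and the constant $16/9$ is best possible.
\end{theorem}

\end{document}
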